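\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{sub}{}[section]
\newtheorem{subsub}{}[sub]
\def\Ssect#1#2{\bigskip\begin{sub}\label{#2}{\sc #1}\end{sub}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{spec}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\kz}{{\mathcal Z}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\def\contentsname{Summary}

\title[Reducible deformations of double curves]{A short construction of
reducible deformations of primitive double curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em primitive double curve} is a projective curve $D$ whose reduction $C$
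is smooth and irreducible, and whose nilradical has square zero and is a line
bundle $L$ on $C$.

Dr\'ezet proved that $D$ has a local reducible deformation exactly when
$h^0(L^*)\not=0$, and that it deforms to unions of two smooth transverse curves
when $L^*$ has a section with simple zeros. We give a short proof of both
statements, without cocycles or gluing. It also shows that the zeros need not
be simple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth irreducible projective curve over $\C$. A {\em primitive
double curve}, or {\em ribbon}, on $C$ is a projective scheme $D$ with
$D_{red}=C$, in which the ideal sheaf $L$ of $C$ has square zero and is a line
bundle on $C$. We say that $L$ is {\em associated} to $D$. This is the case of
multiplicity 2 of the primitive multiple curves of C.~B\u anic\u a and
O.~Forster \cite{ba_fo}. Ribbons were classified by D.~Bayer and D.~Eisenbud
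in \cite{ba_ei}.

\Ssect{Deformations to curves with two components}{intro1}

A {\em maximal reducible deformation} exhibits $D$ as a limit of unions of two
smooth curves meeting transversally. J.-M.~Dr\'ezet introduced this notion in
\cite{dr_frag}, and an infinitesimal version, called a {\em local} reducible
deformation, in \cite{dr} (both are recalled in \ref{defs}). The main result of
\cite{dr}, theorem 3.2.7, has two parts:
\begin{enumerate}
\item[(i)] $D$ has a local reducible deformation if and only if
$h^0(L^*)\not=0$.
\item[(ii)] If $L\simeq\ko_C(-\Delta)$, where $\Delta$ is a sum of distinct
points, then $D$ has a global maximal reducible deformation.
\end{enumerate}
We prove (i), and we prove (ii) for every effective divisor $\Delta$ (theorem
\ref{main}). This stronger form of (ii) is predicted by the conjecture of
\cite{dr} that every local reducible deformation extends to a global one. The
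extension of a prescribed local deformation is not considered here.

For (i), the local deformation is just the subscheme of $D\times\C$ defined by
the square of the ideal of $C\times\{0\}$. For (ii), we embed $D$ in a
projective space. The composite
\[v:\ki_C\lra\ki_C/\ki_D=L\simeq\ko_C(-\Delta)\subset\ko_C\]
is a normal vector field along $C$, vanishing on $\Delta$. We keep one copy of
$C$ fixed, and move a second copy with initial velocity $v$ so that it goes on
meeting the first in $\deg(\Delta)$ points. A single exact sequence,
\eqref{key}, shows that the two curves are transverse and that their union
tends to $D$.

\Ssect{Earlier work}{intro2}

The proof in \cite{dr} describes the local rings of a reducible deformation,
and then identifies its special fiber through the parametrization of ribbons by
\v Cech cocycles. The global deformation is obtained by gluing two families of
curves with D.~Ferrand's pinching theorem \cite{ferr}, constructing an ample
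line bundle on the result, and applying \cite{dr_frag}. None of these steps is
needed below. The only substantial result that we quote is the standard
smoothness criterion for the Hilbert scheme (theorem \ref{hilb}). The Hilbert
scheme is also the source of the families in \cite{dr}, lemma 2.4.3.

Several of the ideas used here are known. L.-Y.~Fong \cite{fong} and
M.~Gonz\'alez \cite{gon} obtain an embedded ribbon as a limit by choosing a
first order deformation of a double cover that corresponds to the map
$\ki_C\to L$, and then integrating it. Unions of a subvariety and a deformation
of it, degenerating to a ribbon, are constructed by P.~Bangere, F.~J.~Gallego
and J.~Mukherjee in \cite{bgm}, in the setting of deformations of morphisms.
For the trivial ribbon this picture is already in \cite{dr}, example 3.2.8. The
smoothness statement in the proof of lemma \ref{move} is a known property of
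flag Hilbert schemes, going back to J.~O.~Kleppe and D.~Perrin
(cf.~\cite{perrin}). We prove it by writing the flag scheme as a zero locus, as
J.~Brun and A.~Hirschowitz did for plane curves (cf.~\cite{ha_sc}).

The simplification comes from the model for local deformations in proposition
\ref{loc}, and from the sequence \eqref{key}. With this sequence one only has
to deform the smooth curve $C$: no double cover, singular curve or morphism is
deformed. Multiple points are handled by letting $\Delta$ move on the fixed
curve.

\bigskip

{\bf Notations:} The ideal sheaf of a closed subscheme $Y\subset X$ is written
$\ki_{Y,X}$, or $\ki_Y$ when $X$ is a projective space. Effective divisors may
be zero. A {\em pointed curve} $(S,P,t)$ is a smooth irreducible curve $S$,
with a closed point $P$ and a function $t$ generating the ideal sheaf of $P$.
We may always shrink $S$ around $P$. The fiber of $\kx\to S$ over $z$ is
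written $\kx_z$.

\section{Preliminaries}

\Ssect{Maximal reducible deformations}{defs}

Let $D$ be a primitive double curve on $C$.

\begin{subsub}\label{defglob} Global deformations -- \rm (cf. \cite{dr},
2.3.1). A {\em (global) maximal reducible deformation} of $D$ is a flat
morphism $\pi:\kc\to S$ to a pointed curve, with the following properties:
\begin{enumerate}
\item[--] $\kc$ is reduced, with two irreducible components $\kc_1$, $\kc_2$,
and $\kc_P\simeq D$;
\item[--] each $\kc_i\to S$ is a flat family of smooth irreducible projective
curves, with fiber $C$ over $P$;
\item[--] for $z\not=P$, the curves $\kc_{1,z}$ and $\kc_{2,z}$ meet
transversally.
\end{enumerate}
\end{subsub}

\begin{subsub}\label{defloc} Local deformations -- \rm (cf. \cite{dr}, 3.2.3).
Let $\Delta$ be an effective divisor on $C$, and $(U_j)$ an affine open cover
of $C$ such that $\Delta$ has an equation $\rho_j$ on $U_j$. Let $\kd_1$,
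$\kd_2$ be primitive double curves on $C$, in each of which the ideal of $C$
has a global generator $t$. Suppose given isomorphisms of $\C[t]$-algebras
$\ko_{\kd_i}(U_j)\simeq\ko_C(U_j)[t]/(t^2)$, equal to the identity modulo $t$.
Let $\ka\subset\ko_{\kd_1}\times\ko_{\kd_2}$ be a sheaf of subalgebras whose
sections over the open subsets of $U_j$ are the pairs
\begin{equation}\label{pairs}
\big(a+bt,\ a+(b+\rho_j\beta)t\big),\qquad a,b,\beta\in\ko_C \ ,
\end{equation}
and let $\pi=(t,t)$. The scheme $(C,\ka)$ is a {\em local (maximal) reducible
deformation} of $D$ if $\ka/(\pi)\simeq\ko_D$.

In \cite{dr} the cover is chosen so that each point of $\Delta$ lies in only
one $U_j$, where $\rho_j=\tau^n$ for an equation $\tau$ of this point. Formula
\eqref{pairs} is written there with $r_j=\prod_{k=1}^n(\tau+\lambda_kt)$ in
place of $\rho_j$, the $\lambda_k$ being distinct scalars. This gives the same
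algebra, since $r_jt=\rho_jt$. Our arguments apply to any cover.
\end{subsub}

\Ssect{Families of curves in a projective space}{fam}

Suppose that $C\subset\P=\P_r$, and let $N$ be the normal bundle, so that
$H^0(N)=\Hom(\ki_C,\ko_C)$. Let $S$ be a pointed curve or
$\spec(\C[t]/(t^2))$, and let $\kx\subset\P\times S$ be a closed subscheme,
flat over $S$, with fiber $C$ at $t=0$. A local section $f$ of $\ki_C$, viewed
as a function on $\kx$, vanishes on this fiber. So $f_{|\kx}=tg$ for some $g$,
and $g_{|C}$ is well defined by flatness. We call the morphism
\[\ki_C\lra\ko_C,\qquad f\longmapsto g_{|C}\]
the {\em velocity} of $\kx$. The following result is due to Grothendieck
(cf. \cite{ha2}, theorems 1.1 and 2.4).

\begin{subsub}\label{hilb}{\bf Theorem: } The velocity identifies the tangent
space at $[C]$ of the Hilbert scheme of $\P$ with $H^0(N)$. If $H^1(N)=0$, the
Hilbert scheme is smooth at $[C]$.
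\end{subsub}

\begin{subsub}\label{move}{\bf Lemma: } Let $\Delta$ be an effective divisor of
degree $m$ on $C$ such that $H^1(N(-\Delta))=0$, and let
$v\in H^0(N(-\Delta))$. Then there exist a pointed curve $(S,P,t)$ and
\begin{enumerate}
\item[--] a flat family $\kx\subset\P\times S$ of smooth irreducible
projective curves, with $\kx_P=C$ and velocity $v$,
\item[--] a closed subscheme $\kz\subset\kx\cap(C\times S)$, flat over $S$,
such that $\kz_P=\Delta$ and $\kz_z$ consists of $m$ reduced points for
$z\not=P$.
\end{enumerate}
\end{subsub}

\begin{proof}
By the hypothesis, $H^1(N)=0$ and the restriction $H^0(N)\to H^0(N_{|\Delta})$
is surjective. So $[C]$ has a smooth open neighborhood $H$ in the Hilbert
scheme, parametrizing smooth irreducible curves. Let $B$ be the $m$-th
symmetric power of $C$, i.e. the smooth irreducible variety of effective
divisors of degree $m$. Let $W\subset H\times B$ be the scheme of pairs
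$(C',\Delta')$ such that $\Delta'\subset C'$, and let $w=(C,\Delta)$.

The universal curve is smooth of codimension $r-1$ in $\P\times H$, so it is
defined near the finite set $\Delta\times\{[C]\}$ by $r-1$ equations $F_i$.
Near $w$, the scheme $W$ is then the zero locus of the section
\[F:(C',\Delta')\longmapsto
\big(F_i(\,\cdot\,,C')_{|\Delta'}\big)_{1\leq i<r}\]
of the vector bundle on $H\times B$ with fibers $H^0(\ko_{\Delta'})^{r-1}$.
Along a tangent vector $u\in H^0(N)$ to $H$, the equation $F_i$ becomes
$f_i+tg_i$, and $u(f_i)=-g_{i|C}$ by the definition of the velocity. Hence
\[dF_w(u,0) \ = \ -\big(u(f_i)_{|\Delta}\big)_{1\leq i<r} \ .\]
The $f_i$ form a basis of $\ki_C/\ki_C^2$ near $\Delta$, so up to sign this is
the restriction $H^0(N)\to H^0(N_{|\Delta})$. It is surjective and it kills
$v$. By the Jacobian criterion, $W\to B$ is smooth at $w$, and $(v,0)$ is
tangent to $W$.

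Replace $W$ with an irreducible neighborhood of $w$ that is smooth over $B$.
It dominates $B$, so the pairs with $\Delta'$ not reduced form a proper closed
subset $W'$. There is a map $(S,P)\to(W,w)$ from a pointed curve, with
derivative $(v,0)$ at $P$, whose image is not contained in $W'$. (Take \'etale
coordinates $W\to\C^d$ centered at $w$, and let $a$ be the image of $(v,0)$.
Pull back the path $t\mapsto ta+t^2b$, with $b$ chosen so that $a+b$ is outside
the closure of the image of $W'$.) Shrink $S$ so that no point other than $P$
maps to $W'$. We take for $\kx$ and $\kz$ the pullbacks to $S$ of the universal
curve and the universal divisor.
\end{proof}

If $\Delta$ is reduced, as in \cite{dr}, one can replace $B$ with the point
$\{\Delta\}$. Then $W'$ is empty and $\kz=\Delta\times S$.

\section{Maximal reducible deformations of primitive double curves}

In this chapter $D$ is a primitive double curve on $C$, with associated line
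bundle $L$. The condition $h^0(L^*)\not=0$ means that $L\simeq\ko_C(-\Delta)$
for some effective divisor $\Delta$.

\Ssect{A necessary condition}{necess}

\begin{subsub}\label{nec}{\bf Proposition: } If $D$ has a local or a global
maximal reducible deformation, then $h^0(L^*)\not=0$.
\end{subsub}

\begin{proof}
Both cases are in \cite{dr}; here is a direct argument. In the local case, the
nilradical of $\ka$ consists of the pairs $(bt,b't)$ with
$b'-b\in\ko_C(-\Delta)$, and $(\pi)$ consists of those with $b'=b$. So
$L\simeq\ko_C(-\Delta)$.

In the global case let $\kk=\ki_{\kc_1,\kc}$. Since $\kc_1$ is flat over $S$,
we have $\kk/t\kk=L$. Since $\kc$ is reduced, restriction to $\kc_2$ identifies
$\kk$ with a nonzero ideal of $\ko_{\kc_2}$. Let $p$ be the largest integer
such that $\kk\subset t^p\ko_{\kc_2}$. Then $f\mapsto(f/t^p)_{|C}$ induces a
nonzero morphism $L\to\ko_C$.
\end{proof}

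\Ssect{Construction of maximal reducible deformations}{constr}

\begin{subsub}\label{loc}{\bf Proposition: } If $h^0(L^*)\not=0$, then $D$ has
a local reducible deformation.
\end{subsub}

\begin{proof}
Let $s:L\to\ko_C(-\Delta)$ be an isomorphism, with $\Delta$ effective, and let
\[\ka \ = \ \ko_D[t]/(t^2,tL) \ = \ \ko_D\oplus\ko_Ct \ .\]
Then $\ka/(t)=\ko_D$. The ideal $L\oplus\ko_Ct$ has square zero, so its
$\ko_C$-submodules
\[\kk_1=L,\qquad\kk_2=\{\ell-s(\ell)t \ ; \ \ell\in L\}\]
are ideals of $\ka$. As $s$ is injective, $\kk_1\cap\kk_2=0$. Hence
$\ka\subset\ko_{\kd_1}\times\ko_{\kd_2}$, where $\ko_{\kd_i}=\ka/\kk_i$.

Let $(U_j)$ be a cover as in \ref{defloc}. Since $U_j$ is smooth and affine,
the morphism of $\C$-algebras $\ko_D(U_j)\to\ko_C(U_j)$ has a section
(\cite{ha}, II, exercise 8.6). The sections of $\ka$ on $U_j$ can then be
written uniquely as $a+\ell+bt$, with $a,b\in\ko_C$ and $\ell\in L$. The two
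components of
\[a+\ell+bt \ \longmapsto \ \big(a+bt,\ a+(b+s(\ell))t\big)\]
are surjective morphisms of algebras to $\ko_C(U_j)[t]/(t^2)$, with kernels
$\kk_1(U_j)$ and $\kk_2(U_j)$. They trivialize $\kd_1$ and $\kd_2$ on $U_j$,
identify $\ka$ with the algebra \eqref{pairs}, and send $t$ to $\pi$.
\end{proof}

\begin{subsub}\label{glob}{\bf Proposition: } If $h^0(L^*)\not=0$, then $D$ has
a global maximal reducible deformation.
\end{subsub}

\begin{proof}
Write $L\simeq\ko_C(-\Delta)$, with $\Delta$ effective. Embed $D$ in $\P=\P_r$
by a power of an ample line bundle, high enough that $H^1(\ko_C(1)(-\Delta))=0$.
By the Euler sequence, the normal bundle $N$ of $C$ is a quotient of
$\ko_C(1)^{\oplus(r+1)}$, so $H^1(N(-\Delta))=0$. The quotient map
$\ki_C\to\ki_C/\ki_D=L$ gives an exact sequence
\begin{equation}\label{ribbon}
0\lra\ki_D\lra\ki_C\stackrel{v}{\lra}\ko_C(-\Delta)\lra 0 \ ,
\end{equation}
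with $v\in H^0(N(-\Delta))$. Take $S$, $\kx$ and $\kz$ as in lemma \ref{move},
and let
\[\kc \ = \ (C\times S)\cup\kx \ \subset \ \P\times S \ ,\]
with its reduced structure. The two components are distinct because $v\not=0$.
Both dominate $S$, so $\kc$ is flat over $S$. It remains to determine the
fibers, which we do by extending \eqref{ribbon} over $S$.

Let $\ki=\ki_{C\times S,\P\times S}$ and $\kj=\ki_{\kz,\kx}$. If $f$ is a local
section of $\ki$, then $f_{|\kx}$ vanishes on $\kx_P=C$, so
\[f_{|\kx} \ = \ t\,\phi(f)\]
for a unique local section $\phi(f)$ of $\ko_\kx$. Now $f$ vanishes on $\kz$,
and $t$ is not a zero divisor in $\ko_\kz$, so $\phi(f)\in\kj$. We obtain a
morphism $\phi:\ki\to\kj$. Its kernel consists of the functions vanishing on
both $C\times S$ and $\kx$, i.e. it is the ideal of $\kc$.

Since $C\times S$ and $\kz$ are flat over $S$, we have $\ki/t\ki=\ki_C$ and
$\kj/t\kj=\ko_C(-\Delta)$. By the definition of the velocity, $\phi$ reduces
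modulo $t$ to $v$, which is surjective. By Nakayama's lemma, the support of the
cokernel of $\phi$ does not meet $\kx_P$. As $\kx$ is proper over $S$, we may
shrink $S$ so that the sequence
\begin{equation}\label{key}
0\lra\ki_{\kc,\P\times S}\lra\ki\stackrel{\phi}{\lra}\kj\lra 0
\end{equation}
is exact.

Restricting \eqref{key} over $P$, we see that the ideal of $\kc_P$ in $\P$ is
$\ker(v)=\ki_D$. Thus $\kc_P=D$.

Over $S\backslash\{P\}$ the function $t$ is invertible, so the surjectivity of
$\phi$ says that $\ki\ko_\kx=\kj$ there. Thus $C\cap\kx_z=\kz_z$ as schemes,
for $z\not=P$. This scheme is finite and reduced, so $C$ and $\kx_z$ have
distinct tangent lines at each common point.
\end{proof}

Propositions \ref{nec}, \ref{loc} and \ref{glob} together give the following
theorem, which contains statements (i) and (ii) of \ref{intro1}.

\begin{subsub}\label{main}{\bf Theorem: } For a primitive double curve $D$ with
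associated line bundle $L$, the following are equivalent:
\begin{enumerate}
\item[(a)] $h^0(L^*)\not=0$;
\item[(b)] $D$ has a local maximal reducible deformation;
\item[(c)] $D$ has a global maximal reducible deformation.
\end{enumerate}
\end{subsub}

\begin{subsub}\label{exa}{\bf Example: } \rm Let $C\subset\P_2$ be a smooth
curve with equation $f$ of degree $e$, and let $D$ be defined by $f^2$. Let $h$
and $k$ be forms of degree $e$ with no common zero on $C$, and $\Delta$ the
divisor of $h$ on $C$. Near $t=0$ we can take
\[\kx: \ f=t(h+t^2k),\qquad\kz: \ f=h+t^2k=0 \ .\]
Then $\phi(f)=h+t^2k$, and $\kc$ has the equation $f(f-th-t^3k)=0$.

At a triple point of $\Delta$, the curve $\kz$ has a cusp. So when $\Delta$ is
not reduced, the conditions of \ref{defglob} do not force the branches of $\kz$
to be transverse to $C$. This is contrary to part 4 of theorem 3.1.1 of
\cite{dr}, which we have not used.
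\end{subsub}

\end{document}
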